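\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\minp}{\mathrm{min}'\,}
\newcommand{\aminp}{\mathrm{argmin}'\,}
\newcommand{\uu}{\underline{u}}
\newcommand{\ou}{\overline{u}}
\newcommand{\step}[1]{\medskip\noindent{\bf \# #1}\par\nopagebreak\smallskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\title{Large scale asymptotics of a Gaussian velocity-jump process\\ by Laplace's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bouin, Calvez, Grenier and Nadin on the convergence of the logarithmic transform of the linear BGK equation to the unique viscosity solution of a non-local Hamilton-Jacobi system. The spatial density depends on the jump times through two scalar random variables only. We estimate their law by counting the empty cells of a grid, and Laplace's method then gives the limit explicitly. The viscosity inequalities and the kinetic Hopf-Lax formula are read off this expression. Uniqueness follows from one maximization in a cone, which covers bounded and quadratically growing solutions at once.
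\end{abstract}

\section{Introduction}

We consider the kinetic equation
\begin{equation}\label{eq:main}
\partial_t f^\eps+v\cdot\nabla_x f^\eps=\frac1\eps\left(M_\eps(v)\rho^\eps-f^\eps\right),\qquad t>0,\quad x,v\in\R^n,
\end{equation}
where $\rho^\eps=\int f^\eps\,dv$ and $M_\eps(v)=(2\pi\eps)^{-n/2}e^{-|v|^2/(2\eps)}$. It describes particles that fly in straight lines and draw a fresh velocity from $M_\eps$ at rate $1/\eps$. The initial datum is $f_0^\eps=e^{-u_0/\eps}$, where
\begin{equation}\label{eq:data}
u_0\ \text{is continuous}\qquad\text{and}\qquad B:=\sup\Big|u_0(x,v)-\frac{|v|^2}2\Big|<\infty.
\end{equation}
Bouin, Calvez, Grenier and Nadin \cite{BCGN} proved that $u^\eps=-\eps\log f^\eps$ converges as $\eps\to0$ to the unique viscosity solution of
\begin{equation}\label{eq:limit}
\begin{cases}
\max\left(\partial_tu+v\cdot\nabla_xu-1,\ u-\minp u-\frac{|v|^2}2\right)=0,\smallskip\\
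\partial_t(\minp u)\le0,\quad\text{with equality where }\aminp u=\{0\}.
\end{cases}
\end{equation}
Here $\minp u(t,x)$ is the infimum of $u(t,x,\cdot)$, and $\aminp u(t,x)$ is the set where it is attained.

Their argument, the only one we know of, applies the half-relaxed limits of \cite{BP}. It needs a perturbed test function and a separate analysis of the initial layer. A further verification, by dynamic programming, identifies the limit with a minimal action. We dispense with all of these steps by computing the limit first. It is the function $U$ defined by
\begin{align}
F(x,s,\ell)&=\min_{w,z\in\R^n}\Big\{u_0(x-sw-\ell z,w)+\frac{|z|^2}2\Big\},\label{eq:F}\\
m(t,x)&=\min_{s,\ell\ge0,\ s+\ell\le t}\big\{F(x,s,\ell)+s+\ell\big\},\label{eq:m}\\
U(t,x,v)&=\min\Big\{u_0(x-tv,v)+t,\ \min_{0\le r\le t}\Big[m(t-r,x-rv)+r+\frac{|v|^2}2\Big]\Big\}.\label{eq:U}
\end{align}
In words, a particle keeps its initial velocity $w$ for a time $s$, makes one flight of duration $\ell$ at velocity $z$, rests, and ends with a flight of duration $r$ at velocity $v$. The first entry of \eqref{eq:U} corresponds to a particle that never jumps.

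\paragraph{Connection with large deviations.}
That one intermediate flight suffices is an instance of the big jump principle \cite{DDS}. According to \cite{BCGN}, this connection was made by Jara and Mallein, in a note that we know only through that account. Related condensation phenomena are studied in \cite{GM} for run-and-tumble particles, and in \cite{HW} for power-weighted edge lengths in Poisson networks. We use none of these results. The estimate we need is Lemma~\ref{lem:poisson}, and our passage from it to the limit is the usual proof of Varadhan's lemma \cite[Section 4.3]{DZ}.

\paragraph{Other related work.}
Writing the solution of \eqref{eq:main} as an average over Poisson jump times is classical. Ca\~nizo, Mischler and Tassi \cite{CMT} use this Wild sum, with Gaussian or stable velocities, in the diffusive regime. Hivert and Laidin \cite{HL} build a numerical scheme for the present regime from the Duhamel formula for $f^\eps$ and $\rho^\eps$; their analysis relies on the representation formula of \cite{BCGN}.

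We take two ideas from \cite{BCGN}, and reprove what we use. The first is to merge two flights by convexity (Proposition 5.1 there). The second is the plan of the comparison proof, for whose simplification those authors credit Barles: double $(t,x)$ but not $v$, and show that $\aminp\ou=\{0\}$ at the contact point. We shorten that proof by working in a cone of dependence, in the spirit of \cite{CL}. This removes the penalization in velocity, the rescaling of the sub-solution, and the separate treatment of unbounded solutions. Our convergence proof uses both linearity and the Gaussian law, and we do not address the nonlinear front problem of \cite[Section 6]{BCGN}.

\paragraph{Organization of the paper.}
Section~\ref{sec:comp} proves comparison. Section~\ref{sec:conv} proves that $u^\eps\to U$, without viscosity solutions. Section~\ref{sec:var} checks that $U$ solves \eqref{eq:limit}. The appendix concerns the definitions and is not used in the proofs.

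\paragraph{Notations.}
We write $\langle x\rangle=(1+|x|^2)^{1/2}$. Test functions are $\mathcal C^1$ functions of $(t,x)$, and local extrema are taken in $(t,x)$, at positive times.

\subsection{The notion of viscosity solution}

\begin{defi}[Sub-solution]
An upper semi-continuous $\uu:[0,T)\times\R^{2n}\to\R$ is a sub-solution of \eqref{eq:limit} if:
\begin{enumerate}
\item[(i)] $\uu\le\minp\uu+|v|^2/2$ for $t>0$;
\item[(ii)] for each $v$, $\partial_t\phi+v\cdot\nabla_x\phi\le1$ at every local maximum of $\uu(\cdot,\cdot,v)-\phi$;
\item[(iii)] $\partial_t\psi\le0$ at every local maximum of $\minp\uu-\psi$.
\end{enumerate}
\end{defi}

\begin{defi}[Super-solution]
A lower semi-continuous $\ou:[0,T)\times\R^{2n}\to\R$ is a super-solution of \eqref{eq:limit} if:
\begin{enumerate}
\item[(i)] for each $v$, $\partial_t\phi+v\cdot\nabla_x\phi\ge1$ at every local minimum of $\ou(\cdot,\cdot,v)-\phi$ at which $\ou<\minp\ou+|v|^2/2$;
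\item[(ii)] $\partial_t\psi\ge0$ at every local minimum of $\minp\ou-\psi$ at which $\aminp\ou=\{0\}$.
\end{enumerate}
\end{defi}

\begin{defi}[Solution]
A function $u$ on $(0,T)\times\R^{2n}$ is a viscosity solution with continuous initial datum $g$ if its upper and lower semi-continuous envelopes, extended by $g$ at $t=0$, are respectively a sub-solution and a super-solution.
\end{defi}

These are the definitions of \cite{BCGN} as they are used in Section 2 of that paper: the initial trace is a joint limit in $(t,x,v)$, and $\phi$ and $\psi$ may be tested separately. Appendix~\ref{sec:app} shows that uniqueness requires both conventions.

\subsection{Statement of the main results}

\begin{thm}[Comparison principle]\label{thm:comp}
Let $\uu$ be a sub-solution and $\ou$ a super-solution, with $\uu\le\ou$ at $t=0$. Assume that, for some $\Lambda>0$ and all $(t,x)\in(0,T)\times\R^n$, the set $\aminp\ou(t,x)$ is non-empty and contained in $\{|w|\le\Lambda\langle x\rangle\}$. Then $\uu\le\ou$.
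\end{thm}

The assumption holds if $\ou$ satisfies, for some $A>0$,
\begin{equation}\label{eq:growth}
\frac{|v|^2}A-A\langle x\rangle^2\le u(t,x,v)\le A|v|^2+A\langle x\rangle^2,
\end{equation}
and in particular if $\ou-|v|^2/2$ is bounded. Indeed, $\ou(t,x,\cdot)$ is then coercive and lower semi-continuous, and comparing a minimizer $w$ with $0$ gives $|w|^2\le2A^2\langle x\rangle^2$. So Theorem~\ref{thm:comp} contains \cite[Theorems 1.4 and A.1]{BCGN}. The next two results are \cite[Theorems 1.5 and 1.8]{BCGN}.

\begin{thm}[Convergence]\label{thm:conv}
Assume \eqref{eq:data}, and set $g=\min(u_0,\minp u_0+|v|^2/2)$. Then $u^\eps\to U$ locally uniformly on $(0,\infty)\times\R^{2n}$, and on $[0,\infty)\times\R^{2n}$ if $g=u_0$. The function $U$ is continuous and $U-|v|^2/2$ is bounded. For every $T>0$, it is the unique viscosity solution of \eqref{eq:limit} with initial datum $g$ in the class \eqref{eq:growth}.
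\end{thm}

\begin{thm}[Kinetic Hopf-Lax formula]\label{thm:HL}
Assume \eqref{eq:data}. For $t>0$,
\begin{equation}\label{eq:HL}
U(t,x,v)=\inf\Big\{u_0(y,\sigma_0)+\frac12\sum_{i=1}^N|\sigma_i|^2+\sum_{i=0}^N\tau_i\mathbf 1_{\sigma_i\ne0}\Big\}.
\end{equation}
The infimum runs over piecewise linear paths from any $y$ at time $0$ to $x$ at time $t$, with successive velocities $\sigma_0,\dots,\sigma_N=v$ held for times $\tau_0,\dots,\tau_N$.
\end{thm}

\section{The comparison principle}\label{sec:comp}

It suffices to prove Theorem~\ref{thm:comp} on $[0,T_0)$ when $T_0<T$ and $T_0\le1/\Lambda$, since the argument can then be restarted at any time already reached. For $R>0$, set
\[
Q=\{(t,x):t\ge0,\ \langle x\rangle<R(T_0-t)\},\qquad K=\{|v|\le R\},\qquad\chi(t,x)=\frac1{R(T_0-t)-\langle x\rangle}.
\]
As $R\to\infty$, the sets $Q\times K$ exhaust $[0,T_0)\times\R^{2n}$. At interior points of $Q$ we have $\aminp\ou\subset K$, because $\Lambda T_0\le1$, and
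\begin{equation}\label{eq:chi}
(\partial_t+w\cdot\nabla_x)\chi=\chi^2\Big(R+\frac{w\cdot x}{\langle x\rangle}\Big)>0\qquad\text{for all }w\in K.
\end{equation}
Suppose that $\uu>\ou$ somewhere in $Q\times K$. For $p,q\in Q$ and $v\in K$, define
\[
\Psi(p,q,v)=\uu(p,v)-\ou(q,v)-\Pi(p,q),\qquad\Pi(p,q)=\alpha\chi(p)+\alpha\chi(q)+\frac{|p-q|^2}\delta.
\]
Fix $\alpha>0$ so small that $\sup\Psi\ge c>0$, with $c$ independent of $\delta>0$.

\step{Step 1: An interior maximum.}
By semi-continuity, $\uu$ and $-\ou$ are bounded above on the compact set $\overline Q\times K$. Also, $\chi$ blows up at the lateral boundary of $Q$. Hence $\Psi$ attains its maximum at some $(p,q,v)$, and $|p-q|^2=O(\delta)$. If $p$ or $q$ lay on $\{t=0\}$ along a sequence $\delta\to0$, a limit point would satisfy $c\le\uu(0,x,v)-\ou(0,x,v)\le0$. We may therefore fix $\delta$ so that $p$ and $q$ are interior to $Q$. By \eqref{eq:chi},
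\begin{equation}\label{eq:strict}
(1,w)\cdot\nabla_p\Pi(p,q)>-(1,w)\cdot\nabla_q\Pi(p,q)\qquad\text{for all }w\in K.
\end{equation}

\step{Step 2: The transport inequalities.}
Call $w\in K$ \emph{optimal} if $(p,q,w)$ maximizes $\Psi$. We claim that
\begin{equation}\label{eq:sat}
\ou(q,w)\ge\minp\ou(q)+\frac{|w|^2}2\qquad\text{for every optimal }w.
\end{equation}
Otherwise, test $\uu(\cdot,w)$ with $\Pi(\cdot,q)$ and $\ou(\cdot,w)$ with $-\Pi(p,\cdot)$. The left side of \eqref{eq:strict} is then at most $1$ and the right side is at least $1$, which is impossible.

\step{Step 3: The inequalities on the minimum.}
Let $D(p',q')=\minp\uu(p')-\minp\ou(q')-\Pi(p',q')$. For $p',q'$ interior to $Q$ and $w\in\aminp\ou(q')$,
\[
D(p',q')\le\Psi(p',q',w)\le\Psi(p,q,v)\le D(p,q).
\]
The last inequality combines \eqref{eq:sat} for $v$ with $\uu\le\minp\uu+|v|^2/2$. Thus $D$ has a local maximum at $(p,q)$. Taking $(p',q')=(p,q)$ shows moreover that every $w\in\aminp\ou(q)$ is optimal, so that $w=0$ by \eqref{eq:sat}. Hence $\aminp\ou(q)=\{0\}$, and we may test $\minp\uu$ with $\Pi(\cdot,q)$ and $\minp\ou$ with $-\Pi(p,\cdot)$. For $w=0$, the left side of \eqref{eq:strict} is then at most $0$ and the right side is at least $0$. This contradiction proves Theorem~\ref{thm:comp}.\qed

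\section{Convergence of $u^\eps$}\label{sec:conv}

We use Laplace's method with a parameter.

\begin{lem}\label{lem:laplace}
Let $X$ be a compact metric space, and let $Y$ be $\R^d$ or $[0,1]$. Let $G:X\times Y\to\R$ be continuous, with $G(a,\xi)\ge|\xi|^2/2-C$. Then $G_0(a)=\min_\xi G(a,\xi)$ is continuous, and $-\eps\log\int_Ye^{-G(a,\xi)/\eps}d\xi\to G_0(a)$ uniformly on $X$.
\end{lem}

\begin{proof}
Since $G_0\le\max_XG(\cdot,0)$, all minimizers lie in one compact set, so $G_0$ is continuous. Given $\delta>0$, uniform continuity gives $G(a,\cdot)-G_0(a)\le\delta$ on a set of measure at least $c_\delta>0$, with $c_\delta$ independent of $a$. For $\eps\le1$ it follows that
\[
c_\delta e^{-\delta/\eps}\le\int_Ye^{-(G-G_0)/\eps}d\xi\le\int_Ye^{-(G-G_0)}d\xi\le C'.\qedhere
\]
\end{proof}

In particular $F$ is continuous. So are $m$ and $U$ on $\{t\ge0\}$, as one sees by writing $s,\ell,r$ as fractions of $t$. From \eqref{eq:data} we get, in turn, $|F|\le B$, $|m|\le B$ and $\big|U-|v|^2/2\big|\le B$. Finally $m(0,\cdot)=\minp u_0$, so $U(0,\cdot,\cdot)=g$.

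\step{Step 1: Reduction to two random variables.}
The solution of \eqref{eq:main} is given by Duhamel's formula
\begin{equation}\label{eq:duhamel}
f^\eps(t,x,v)=e^{-t/\eps}f_0^\eps(x-tv,v)+\frac{M_\eps(v)}\eps\int_0^te^{-r/\eps}\rho^\eps(t-r,x-rv)\,dr,
\end{equation}
with $\rho^\eps$ bounded on bounded time intervals. Integration in $v$ gives a closed equation for $\rho^\eps$, whose integral operator has norm at most $1-e^{-T/\eps}<1$ on bounded functions on $[0,T]\times\R^n$. Its unique solution is the Neumann series
\begin{multline*}
\rho^\eps(t,x)=\sum_{N\ge0}\frac{e^{-t/\eps}}{\eps^N}\int_{0<t_1<\dots<t_N<t}\int f_0^\eps\Big(x-\tau_0w-\sum_{i=1}^N\tau_iv_i,\,w\Big)\\
\times\prod_{i=1}^NM_\eps(v_i)\,dv_i\;dw\;dt_1\cdots dt_N,
\end{multline*}
where $\tau_i=t_{i+1}-t_i$, $t_0=0$ and $t_{N+1}=t$. The weights $\eps^{-N}e^{-t/\eps}dt_1\cdots dt_N$ are the law of a Poisson process of intensity $1/\eps$ on $[0,t]$. We write $\E$ and $\P$ for this law, and set
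\[
S=\tau_0,\qquad L=\Big(\sum_{i=1}^N\tau_i^2\Big)^{1/2},\qquad\text{so that}\quad S+L\le t.
\]
For fixed jump times, the Gaussian vector $\sum_{i\ge1}\tau_iv_i$ has the law of $Lz$, where $z$ has density $M_\eps$. Therefore
\begin{equation}\label{eq:rho}
\rho^\eps(t,x)=(2\pi\eps)^{-n/2}\,\E\iint\exp\Big(-\frac1\eps\Big[u_0(x-Sw-Lz,w)+\frac{|z|^2}2\Big]\Big)\,dw\,dz.
\end{equation}

\step{Step 2: The law of $(S,L)$.}

\begin{lem}\label{lem:poisson}
For each $T>0$ there is $C$ such that, with $\eta=C\eps^{1/3}$, for all $\eps\le1$, $t\le T$ and $s,\ell\ge0$ with $s+\ell\le t$,
\[
\E\,e^{(S+L)/\eps}\le e^{\eta/\eps},\qquad\P\big(|S-s|\le\eta,\ |L-\ell|\le\eta\big)\ge e^{-(s+\ell+\eta)/\eps}.
\]
\end{lem}

\begin{proof}
Let $h=\eps^{2/3}$. Call \emph{cells} the intervals $[jh,(j+1)h]$, $j\in\mathbb Z$, contained in $[0,t]$. There are at most $T/h$ of them. Each is empty of Poisson points with probability $e^{-h/\eps}\le1/2$, independently of the others.

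Let $\hat\tau_i$ be the total length of the cells contained in $[t_i,t_{i+1}]$. Almost surely, the cells counted in this way are exactly the empty ones. Define $\hat S,\hat L$ from the $\hat\tau_i$ as $S,L$ are defined from the $\tau_i$. Since $0\le\tau_i-\hat\tau_i\le\min(2h,\tau_i)$, we have $\sum(\tau_i-\hat\tau_i)^2\le2hT$. The triangle inequality gives
\begin{equation}\label{eq:round}
|S-\hat S|\le\sqrt{2hT},\qquad|L-\hat L|\le\sqrt{2hT}.
\end{equation}

For the first bound, $\hat S+\hat L$ is at most $h$ times the number of empty cells. By independence,
\[
\E\,e^{(\hat S+\hat L)/\eps}\le\big(e^{-h/\eps}e^{h/\eps}+1\big)^{T/h}=2^{T/h}.
\]

For the second, consider the event that the empty cells are exactly those contained in $[0,s)$ or in $(s,s+\ell]$. Its probability is at least $e^{-(s+\ell)/\eps}2^{-T/h}$. These cells form two blocks, possibly void. The first starts at $0$, and the second is preceded by an occupied cell containing $s$. So on this event $\hat S$ and $\hat L$ are the lengths of the two blocks, whence $|\hat S-s|\le h$ and $|\hat L-\ell|\le2h$.

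Both claims now follow from \eqref{eq:round}, because $\sqrt h$ and $\eps/h$ are equal to $\eps^{1/3}$.
\end{proof}

\step{Step 3: The limit of $\rho^\eps$.}
From now on, $o(1)$ denotes a quantity that tends to $0$ uniformly for bounded $t\ge0$, $x$, $v$, and uniformly in the jump times. Lemma~\ref{lem:laplace}, with parameter $(x,S,L)$, turns \eqref{eq:rho} into
\[
\rho^\eps(t,x)=\E\,e^{-(F(x,S,L)+o(1))/\eps}.
\]
By \eqref{eq:m} we have $F(x,S,L)\ge m(t,x)-S-L$, so the first bound of Lemma~\ref{lem:poisson} gives $\rho^\eps\le e^{-(m+o(1))/\eps}$. For the converse, take a minimizer $(s,\ell)$ in \eqref{eq:m} and restrict the expectation to the event in the second bound. There $F(x,S,L)=F(x,s,\ell)+o(1)$, by uniform continuity on compact sets. Hence
\begin{equation}\label{eq:rholim}
\rho^\eps(t,x)=e^{-(m(t,x)+o(1))/\eps}.
\end{equation}

\step{Step 4: The limit of $f^\eps$.}
Write \eqref{eq:U} as $U=\min(U_1,U_2)$. Insert \eqref{eq:rholim} in \eqref{eq:duhamel}, substitute $r=t\xi$, and apply Lemma~\ref{lem:laplace} with $Y=[0,1]$. We obtain $f^\eps=e^{-U_1/\eps}+t\,e^{-(U_2+o(1))/\eps}$, and thus
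\[
u^\eps=\min\big(U_1,\ U_2-\eps\log t\big)+o(1).
\]
This proves locally uniform convergence on $\{t>0\}$. It also shows that $U+o(1)\le u^\eps\le U_1+o(1)$ for $t\le1$. If $g=u_0$, the continuous function $U_1-U$ vanishes at $t=0$, so the convergence is locally uniform on $\{t\ge0\}$.

\section{The variational formula}\label{sec:var}

By \eqref{eq:F} and \eqref{eq:m}, $m(t,x)$ is the minimum of the cost
\[
u_0(x-sw-\ell z,w)+\frac{|z|^2}2+s+\ell
\]
over quadruples $(s,w,\ell,z)$ with $s,\ell\ge0$ and $s+\ell\le t$.

\begin{lem}\label{lem:U}
Let $0\le\theta\le t$.
\begin{enumerate}
\item[(a)] $m\le U\le m+|v|^2/2$. In particular, $\minp U=m=U(\cdot,\cdot,0)$.
\item[(b)] $U(t,x,v)\le U(t-\theta,x-\theta v,v)+\theta$. If $t>0$ and $U(t,x,v)<m(t,x)+|v|^2/2$, equality holds for all small $\theta$.
\item[(c)] $m(t,x)\le m(t-\theta,x)$. If $t>0$ and $\aminp U(t,x)=\{0\}$, equality holds for all small $\theta$.
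\end{enumerate}
\end{lem}

\begin{proof}
(a) The upper bound is the choice $r=0$ in \eqref{eq:U}. The quadruple $(t,v,0,0)$ shows that $m\le U_1$. Next, let $(s,w,\ell,z)$ be optimal for $m(t-r,x-rv)$. Write $\ell z+rv=(\ell+r)z'$ with $z'$ a convex combination of $z$ and $v$, so that $|z'|^2\le|z|^2+|v|^2$. The quadruple $(s,w,\ell+r,z')$ gives $m(t,x)\le m(t-r,x-rv)+r+|v|^2/2$. Hence $m\le U_2$.

(b) The right side is formula \eqref{eq:U} with $r$ restricted to $[\theta,t]$. If $U<m+|v|^2/2$, the minimum in \eqref{eq:U} is attained by the first entry or at some $r>0$. The restriction then has no effect for small $\theta$.

(c) The inequality is clear from \eqref{eq:m}. Let $(s,w,\ell,z)$ be optimal for $m(t,x)$. If $s+\ell<t$, it remains admissible for $m(t-\theta,x)$ when $\theta$ is small, and equality follows. Suppose that $s+\ell=t>0$. By optimality, $\ell>0$ forces $z\ne0$ and $s>0$ forces $w\neq0$, since time at zero velocity only adds to the cost. If $\ell>0$, then
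\[
U(t,x,z)\le m(s,x-\ell z)+\ell+\frac{|z|^2}2\le u_0(x-\ell z-sw,w)+s+\ell+\frac{|z|^2}2=m(t,x).
\]
If $\ell=0$, then $s=t$ and $U(t,x,w)\le u_0(x-tw,w)+t\le m(t,x)$. In both cases $\aminp U(t,x)$ contains a non-zero velocity.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:conv}]
We know that $U$ is continuous, that $U(0,\cdot,\cdot)=g$, and that $U-|v|^2/2$ is bounded. Part (a) is the constraint on sub-solutions. If $U(\cdot,\cdot,v)-\phi$ has a local maximum at $(t,x)$, then (b) gives, for small $\theta$,
\[
\phi(t,x)-\phi(t-\theta,x-\theta v)\le U(t,x,v)-U(t-\theta,x-\theta v,v)\le\theta.
\]
Hence $\partial_t\phi+v\cdot\nabla_x\phi\le1$. At a local minimum where $U<m+|v|^2/2$, the first inequality is reversed and the second is an equality, so $\partial_t\phi+v\cdot\nabla_x\phi\ge1$. In the same way, (c) gives $\partial_t\psi\le0$ at a local maximum of $m-\psi$, and $\partial_t\psi\ge0$ at a local minimum where $\aminp U=\{0\}$. Thus $U$ is a viscosity solution.

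If $u$ is another solution in the class \eqref{eq:growth}, its envelopes $u^*$ and $u_*$ also satisfy \eqref{eq:growth}. Theorem~\ref{thm:comp} gives $u^*\le U\le u_*$, so $u=U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HL}]
Follow $U$ along an admissible path. Initially $U\le u_0(y,\sigma_0)$. By Lemma~\ref{lem:U}, it increases by at most $\tau_i\mathbf 1_{\sigma_i\ne0}$ during flight $i$, and by at most $|\sigma_i|^2/2$ at the jump to $\sigma_i$. So $U$ is at most the infimum in \eqref{eq:HL}.

Conversely, the path with constant velocity $v$ costs at most $U_1$. With $r,s,w,\ell,z$ optimal for $U_2$, the path with velocities $w,z,0,v$ held for times $s,\ell,t-r-s-\ell,r$ costs at most $U_2$. If some of these times vanish, approximate them by positive ones and use the continuity of $u_0$.
\end{proof}

\appendix
\section{On the definition of solutions}\label{sec:app}

The wording of \cite[Definitions 1.1--1.3]{BCGN} allows two looser readings than the one used in the proofs there. Each would destroy uniqueness, as the following example shows.

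Let $n=1$ and $T>1$. Let $W$ be nowhere differentiable, with $|W|\le1$ and $|W(x)-W(y)|\le|x-y|^{2/3}$; a small multiple of a suitable Weierstrass function will do. Take
\[
u_0(x,v)=W(x)+\frac{v^2}2-5\,(1-|v-6|)_+.
\]
Velocities $w\in[5,7]$ cost more than $1$ in \eqref{eq:F}, and $s+w^2/2\ge|sw|^{2/3}$ for all $s\ge0$ and all $w$. It follows that $m(t,x)=W(x)$. Moreover $U(0,x,6)\ge12$ and $U(t,x,6)\le14+t$. We now raise $U$ on the slice $v=6$ only. The two resulting functions are upper semi-continuous, have lower envelope $U$ and minimum $W$, and respect the constraint $u(t,x,6)\le W(x)+18$.

\paragraph{Initial trace taken at fixed $(x,v)$.}
Add $(1-t)_+$ to $U$ on the line $\{x=6t,\ v=6\}$. The inequality in Lemma~\ref{lem:U}(b) persists, and the limit as $t\to0$ at each fixed $(x,v)$ is unchanged. This would be a second solution.

\paragraph{Inequalities required only where $\phi$ and $\psi$ both touch.}
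Replace $U(t,x,6)$ by
\[
\max\big\{U(t,x,6),\ 16-W(x)-5(1-2t)_+\big\}.
\]
The new function equals $U$ at $t=0$ and exceeds it at $t=1/2$. Where it equals $U$, it inherits the sub-solution inequalities. Elsewhere, a pair of test functions would touch both $W$ and $-W$ from above at one point, making $W$ differentiable there. No such pair exists, so this too would be a second solution.

\end{document}
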